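\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\gq}{\mathfrak{q}}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}

\title[A short proof of Kurano's theorem]{A short proof of Kurano's theorem on symbolic Rees rings of positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a field, and let $I\subset K[x,y,z]$ be generated by the $2$-minors of the matrix with rows $(x^7,y^2,z)$ and $(y^{11},z,x^{10})$. Kurano proved that the symbolic Rees ring of $I$ is Noetherian exactly when $K$ has characteristic $2$ or $3$. We give a short elementary proof. In any other characteristic, finite generation would produce a certain rational function with non-zero differential. After a change of variables, two terms of its expansion give a contradiction.
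\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field and $S=K[x,y,z]$. For an ideal $J$ of $S$, put $J^{(n)}=\bigcap_P(J^nS_P\cap S)$, where $P$ runs over the minimal primes of $J$. The symbolic Rees ring and its extended version are
\[
R_s(J)=\bigoplus_{n\ge0}J^{(n)}T^n,\qquad R'_s(J)=R_s(J)[T^{-1}].
\]
For the ideal of a space monomial curve, criteria for finite generation go back to Huneke~\cite{Hu} and Cutkosky~\cite{C}. Non-Noetherian examples in characteristic $0$ are due to Goto-Nishida-Watanabe~\cite{GNW}, and Gonz\'alez-Karu~\cite{GK}, \cite{GK2} obtained many more by studying blow-ups of toric surfaces. Examples in positive characteristic are harder to find. Sannai-Tanaka~\cite{ST} gave one in twelve variables, and Kurano~\cite{K} gave the following one in three variables.

Let $\Delta$ be the triangle with vertices $(-\frac56,\frac5{12})$, $(\frac16,-\frac1{12})$, $(0,1)$, that is,
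\begin{equation}\label{triangle}
\Delta=\{(\alpha,\beta)\mid 10\beta-7\alpha\le10,\ \ 13\alpha+2\beta\le2,\ \ \alpha+2\beta\ge0\}.
\end{equation}
Blowing up the point $(1,1)$ of the toric surface of $\Delta$ gives a surface $Y$. Its Cox ring is $R'_s(I)$, where
\[
I=I_2\begin{pmatrix}x^7&y^2&z\\ y^{11}&z&x^{10}\end{pmatrix}
=(x^7z-y^{13},\ z^2-x^{10}y^2,\ x^{17}-y^{11}z)
\]
(see Remark~\ref{cox}). In Section~\ref{sec3} we shall give a new proof of the main result of \cite{K}.

\begin{Theorem}[Kurano]\label{main}
For any field $K$, the following are equivalent:
\begin{itemize}
\item[(1)] $R_s(I)$ is Noetherian.
\item[(2)] $R'_s(I)={\rm Cox}(Y)$ is Noetherian.
\item[(3)] The characteristic of $K$ is $2$ or $3$.
\end{itemize}
\end{Theorem}

The only earlier proof known to us is that of \cite{K}. Let $C\subset Y$ be the curve defined by $z^2-x^{10}y^2$. That proof first establishes a cohomological criterion involving all the thickenings $12p^eC$, building on Inagawa-Kurano~\cite{IK} and Totaro~\cite{T}. It then constructs $p^e$ relations in a \v Cech cohomology group. This is done separately for each class of $p$ modulo $10$, by elimination in systems of up to nine relations whose coefficients depend on a parameter.

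We argue differently. Finite generation gives a rational function $\phi$, and after extracting $p$th roots we have $d\phi\ne0$. This removes the need to follow powers of Frobenius. The main new point is the substitution (\ref{subst}), which turns a multiplicity condition at $(1,1)$ into a degree bound for even and odd polynomials in one variable. Comparing degrees settles characteristics $0$ and $5$, and leaves three possibilities for the leading term of $d\phi$ when $p\ge7$. Excluding these still takes some arithmetic, but only a three-term recurrence is involved, and we display all the values needed. No cohomology appears. The general criteria of \cite{K} are neither used nor reproved.

Several ingredients are known. Lemma~\ref{exist} and Part~[I] of the proof adapt the two directions of the criteria of Huneke and Cutkosky. The idea of comparing expansions at the two ends of $C$ comes from \cite{IK} and \cite{K}. In characteristic $0$ our argument inspects one coefficient next to a vertex, in the spirit of \cite{GK}, \cite{GK2}. Extracting $p$th roots to get a non-zero differential is a classical device, and (\ref{half}) is an instance of Cartier's test for exactness~\cite{Ca}. Up to a monomial change of variables, the polynomial $\eta$ in Part~[I] is the polynomial $\xi_2$ of Gonz\'alez-Anaya, Gonz\'alez and Karu~\cite{GAGK}. All that we need from these sources is proved below.

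\section{Preliminaries}\label{prel}

Let $p\ge0$ be the characteristic of $K$. For an integer $i$, the notation $p\mid i$ means that $i=0$ in $K$.

A $\bZ$-graded ring $R$ is Noetherian if and only if $R_0$ is Noetherian and both $R_{\ge0}$ and $R_{\le0}$ are finitely generated $R_0$-algebras \cite[Theorem~1.5.5]{BH}. So (1) and (2) in Theorem~\ref{main} are equivalent, and they say that the two rings are finitely generated over $K$.

We grade $S$ and $L=S[(xyz)^{-1}]$ by $\deg x=\deg y=1$ and $\deg z=6$. Put
\[
v=\frac{x^7z}{y^{13}},\qquad w=\frac{z^2}{x^{10}y^2},\qquad h=z^2-x^{10}y^2,
\]
and let $\gq$ be the ideal $(v-1,w-1)$ of $K[v^{\pm1},w^{\pm1}]$. We have
\begin{equation}\label{mono}
v^\alpha w^\beta=x^{7\alpha-10\beta}\,y^{-13\alpha-2\beta}\,z^{\alpha+2\beta}.
\end{equation}
The Laurent monomials of degree $0$ form a group with basis $x/y$, $z/y^6$, in which $v$ and $w$ generate a subgroup of index $7\cdot2+10\cdot1=24$. Hence every $L_d$ is a free $K[v^{\pm1},w^{\pm1}]$-module with a basis of $24$ monomials.

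Up to units of $L$, the generators of $I$ are $v-1$, $w-1$ and $v-w$. Thus $IL=\gq L$ is generated by a regular sequence, and its powers have no embedded primes. No minimal prime of $I$ contains $xyz$, because $\sqrt{I+(xyz)}=(x,y,z)$ while $I$ vanishes on the curve $(t,t,t^6)$. Therefore
\begin{equation}\label{symb}
I^{(n)}=S\cap\gq^nL.
\end{equation}
In particular, $I^{(n)}$ is spanned by those elements of $S$ which have the form $x^iy^jz^kf$ with $i,j,k\in\bZ$ and $f\in\gq^n$.

\begin{Remark}\label{cox}
By (\ref{triangle}) and (\ref{mono}), the Laurent polynomials $f(v,w)$ with $x^iy^jz^kf\in S$ are the sections of the torus-invariant divisor with coefficients $i,j,k$ on the toric surface of $\Delta$. Such a section has multiplicity at least $n$ at $(1,1)$ exactly when $f\in\gq^n$. So (\ref{symb}) gives the known identification ${\rm Cox}(Y)=R'_s(I)$ of \cite{K2}. We make no further use of $Y$.
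\end{Remark}

\begin{Lemma}\label{exist}
Suppose that $p\ne2,3$ and that $R_s(I)$ is Noetherian. After replacing $K$ by its algebraic closure, there are an integer $m>0$ and $f\in\gq^{12m}$ such that
\begin{itemize}
\item[(1)] the exponents of $f$ lie in $12m\Delta$ and include the vertices $(-10m,5m)$ and $(2m,-m)$;
\item[(2)] the function $\phi=(w-1)^{12m}/f$ satisfies $d\phi\ne0$.
\end{itemize}
\end{Lemma}

\begin{proof}
For $G\in I^{(n)}$ homogeneous of degree $d$, we call $d-12n$ the excess of $GT^n$. The element $hT$ has excess $0$. By (\ref{symb}),
\begin{equation}\label{count}
\dim_K[I^{(n)}]_{12n+6}\ \ge\ \sum_{i=0}^{2n+1}(6i+1)-24\binom{n+1}2\ =\ 8(n+1).
\end{equation}
The $K$-algebra $R_s(I)$ is generated by $x,y,z,hT$ and finitely many elements $x^iy^jz^kfT^n$ with $n>0$ and $f\in\gq^n$. If $w-1$ divides $f$, then $hT$ divides this element in $R_s(I)$. So we may assume that $w-1$ divides none of these $f$. If all generators except $hT$ had positive excess, every monomial in the generators of excess $6$ would be a power of $hT$ times at most six other generators. The left side of (\ref{count}) would then be bounded. Hence some generator $x^iy^jz^kfT^n$ has $d=i+j+6k\le12n$.

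By (\ref{mono}), the exponents of this $f$ lie in a translate of $\frac d{12}\Delta$, which has horizontal width $\frac d{12}\le n$. On the other hand, $f(v,1)$ is a non-zero multiple of $(v-1)^n$. Therefore $d=12n$, and the left and right vertices of the translate are exponents of $f$. Since $12n\Delta$ has integral vertices, a monomial multiple of $f^{12}$ satisfies (1) with $m=n$.

Now extend $K$ to its algebraic closure. Among all $f\in\gq^{12m}$ which satisfy (1) and are not divisible by $w-1$, choose one with $m>0$ minimal. Suppose $d\phi=0$, that is, $(w-1)\,df=12mf\,dw$. Since $w-1$ does not divide $f$, we get $p\mid m$ and $df=0$. Then $p>0$ and $f$ is a $p$th power. Its $p$th root has the same properties with $m/p$ in place of $m$, which contradicts minimality.
\end{proof}

We shall expand $\phi$ at each of the two vertices in Lemma~\ref{exist}. For the left vertex we introduce variables $r$, $s$ by
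\begin{equation}\label{subst}
v=\frac{2s(r+s)}{1-r^2},\qquad w=\frac{(r+s)^2}{1-s^2}.
\end{equation}
These expressions are invariant under $(r,s)\mapsto(-r,-s)$, and
\begin{equation}\label{Lambda}
(1-r^2)(v-1)=(1-s^2)(w-1)=r^2+2rs+2s^2-1.
\end{equation}

\begin{Lemma}\label{expand}
The function $\phi$ of Lemma~\ref{exist} has the following expansions.
\begin{itemize}
\item[(1)] $\phi=\sum_{j>0}\phi_j(w)v^{-j}$, where $\phi_j$ is a linear combination of the $w^\beta$ with $j/2\le\beta\le13j/2$.
\item[(2)] $\phi=\sum_{i\ge0}g_i(r)s^i$, where $g_i$ is a polynomial with $\deg g_i\le2i/5$ and $g_i(-r)=(-1)^ig_i(r)$.
\end{itemize}
\end{Lemma}

\begin{proof}
(1) Multiply $f$ and $(w-1)^{12m}$ by $v^{-2m}w^m$. By (\ref{triangle}), both become linear combinations of monomials $v^{-j}w^\beta$ with $j/2\le\beta\le13j/2$. The first has a non-zero constant term, and the second involves only $j=2m$. Now invert the first by a geometric series.

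(2) Put $O=K[r,s,(1-s^2)^{-1}]$ and $u=s^{10m}(1-r^2)^{2m}$. We have
\begin{equation}\label{vw}
v^\alpha w^\beta=(2s)^\alpha(1-r^2)^{-\alpha}(r+s)^{\alpha+2\beta}(1-s^2)^{-\beta}.
\end{equation}
On $12m\Delta$ we have $-10m\le\alpha\le2m$ and $\alpha+2\beta\ge0$, so $uf\in O$. By (\ref{Lambda}) and $f\in\gq^{12m}$, the element $uf$ is divisible by $(w-1)^{12m}$ once we invert $s$, $1\pm r$ and $r+s$. None of these primes of the factorial ring $O$ divides $w-1$. Hence
\[
P=uf/(w-1)^{12m}\in O.
\]
Only the vertex $(-10m,5m)$ contributes to $uf$ at $s=0$, so $P(r,0)\neq0$.

Give $r$ weight $5$ and $s$ weight $-2$. Let $\wt$ denote the largest weight of a term of a polynomial, extended to quotients by subtraction. Then
\[
\wt(u)=\wt(1-s^2)=0,\qquad \wt(v)=-7,\qquad \wt(w)=\wt(w-1)=10.
\]
By (\ref{triangle}) we have $\wt(f)\le120m$, and so $\wt(P)\le0$. Thus $u$ and $P$ belong to the ring of all series $\sum g_i(r)s^i\in K[r][[s]]$ with $\deg g_i\le2i/5$. Since $P(r,0)$ is a non-zero constant, $P$ is a unit of this ring. Hence $\phi=u/P$ belongs to it too. The parity of $g_i$ follows from $\phi(-r,-s)=\phi(r,s)$.
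\end{proof}

\section{Proof of the theorem}\label{sec3}

\noindent[I] \ Suppose that $p=2$ or $3$. We shall show that $R'_s(I)$ is Noetherian. Put
\[
\eta=1-3v+vw+v^2w^{-1}=w^{-1}(v-w)^2+(v-1)(w-1).
\]
For $p=2$, let
\begin{align*}
f&=\eta^2+v^2w^{-1}(v-1)(w-1)^3\\
&=1+v^2(w+w^{-1})+v^3(w^2+w+1+w^{-1})+v^4w^{-2}.
\end{align*}
For $p=3$, let
\begin{align*}
f&=\eta^3-v^3w^{-1}(v-1)^2(w-1)^4-v^4w^{-2}(v-1)(w-1)^5\\
&=1+v^3(w^2+1-w^{-1})-v^4(w^2-w-w^{-1}+w^{-2})\\
&\qquad+v^5(w^3-w-1+w^{-2})+v^6w^{-3}.
\end{align*}
In both cases the first expression shows that $f\equiv(v-1)^{2p}$ modulo $(w-1)\gq^{2p-1}$. Therefore
\begin{equation}\label{red}
\gq^n=f\gq^{n-2p}+(w-1)\gq^{n-1}\qquad(n\ge2p).
\end{equation}
The second expression and (\ref{mono}) show that $F=y^{24p}f$ is a homogeneous element of $S$ with terms $x^{24p}$ and $y^{24p}$. So $F\in I^{(2p)}$, and $h,F,xyz$ is a homogeneous system of parameters of $S$. In particular $S$ is free over the polynomial ring $K[h,F,xyz]$.

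For $n\in\bZ$, let $J_n\subset S$ be generated by the $h^iF^j$ with $i,j\ge0$ and $i+2pj\ge n$. By freeness, $xyz$ is a non-zero divisor on $S/J_n$, so $J_nL\cap S=J_n$. Induction on $n$ using (\ref{red}) gives $\gq^nL\subset J_{n-2p+1}L$. Hence $I^{(n)}\subset J_{n-2p+1}$. For the Noetherian ring $R=S[hT,FT^{2p},T^{-1}]=\bigoplus J_nT^n$, this means
\[
R\subset R'_s(I)\subset T^{2p-1}R.
\]
Thus $R'_s(I)$ is a finite $R$-module, and so it is Noetherian.

\vspace{3mm}

\noindent[II] \ Suppose that $p\ne2,3$ and that $R_s(I)$ is Noetherian. We shall derive a contradiction. Take $\phi$ as in Lemma~\ref{exist}.

Since $d\phi\ne0$, there is a least $b>0$ such that $\phi_b(w)v^{-b}$ has non-zero differential. Put $\psi=\sum_{j<b}\phi_j(w)v^{-j}$, so that $d\psi=0$. Put
\[
\xi=r^2-1,\qquad r=\sqrt{1+\xi}=1+\xi/2+\cdots\in K[[\xi]].
\]
Since $v^{-1}=-\xi/(2s(r+s))$, both expansions in Lemma~\ref{expand} define elements of $K((s))[[\xi]]$. They are equal, because each gives $(w-1)^{12m}$ when multiplied by $f$. Thus
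\begin{equation}\label{AB}
\sum_ig_i(r)s^i=\psi+A\,\xi^b+B\,\xi^{b+1}+\cdots
\end{equation}
with $A=\sum A_is^i$ and $B=\sum B_is^i$ in $K((s))$. Here
\begin{equation}\label{A}
A=(-2s(1+s))^{-b}\,\phi_b\Bigl(\frac{1+s}{1-s}\Bigr)\ne0.
\end{equation}
Put $g_i=0$ for $i<0$. Differentiating (\ref{AB}) with respect to $s$ or $\xi$ removes $\psi$, and we obtain
\begin{align}
g_i&=A_i\xi^b+B_i\xi^{b+1}+\cdots&&\text{if }p\nmid i,\label{ds}\\
dg_i/dr&=2r\bigl(bA_i\xi^{b-1}+(b+1)B_i\xi^b+\cdots\bigr)&&\text{for all }i.\label{dr}
\end{align}
Note that an even or odd polynomial in $r$ which is divisible by $\xi^k$ in $K[[\xi]]$ is divisible by $(r^2-1)^k$ in $K[r]$.

\begin{Lemma}\label{pb}
We have $p\nmid b$.
\end{Lemma}

\begin{proof}
Suppose $p\mid b$. Then $\phi_b'\ne0$ by the choice of $b$. If $p\nmid i$ and $A_i\ne0$, then (\ref{ds}) gives $2b\le\deg g_i\le2i/5$, and so $i>5b$ because $i\neq5b$. Hence $s^{5b}$ divides $dA/ds$. The first factor in (\ref{A}) has derivative zero, so $(w-1)^{6b}$ divides $\phi_b'$. But $w\phi_b'$ involves only $w^\beta$ with $p\nmid\beta$, hence with $b/2<\beta<13b/2$. These exponents differ by less than $6b$, which is a contradiction.
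\end{proof}

The next two lemmas record what the two expansions say about $A$ and $B$.

\begin{Lemma}\label{left}
\begin{itemize}
\item[(1)] Let $i$ be even. Then $A_i=0$ if $i<5b$, and $(b+1)B_i=0$ if $i\le5b+4$.
\item[(2)] Let $i$ be odd and $p\nmid i$. Then $A_i=0$ if $i\le5b+2$, and $2B_i=A_i$ if $i\le5b+7$.
\item[(3)] Let $i$ be odd and $p\mid i$. Then $A_i=0$ if $i\le5b-3$. If $i\le5b+2$, then $2(b+1)B_i=-bA_i$ and $dg_i/dr=2bA_i\xi^{b-1}$.
\end{itemize}
\end{Lemma}

\begin{proof}
By parity, (\ref{ds}) and (\ref{dr}), in the three cases there is a polynomial $c\in K[\xi]$ such that, respectively,
\begin{align*}
dg_i/dr&=r\xi^{b-1}c,& c&=2bA_i+2(b+1)B_i\,\xi+\cdots,\\
g_i&=r\xi^bc,& c&=A_i+(B_i-A_i/2)\,\xi+\cdots,\\
dg_i/dr&=\xi^{b-1}c,& c&=2bA_i+(bA_i+2(b+1)B_i)\,\xi+\cdots.
\end{align*}
Put $\delta=(i-5b)/5$. Since $\deg g_i\le2i/5$, the degree of $c$ in $\xi$ is at most $\delta$, $\delta-\frac12$, $\delta+\frac12$, respectively. So $c=0$ when this bound is negative, and $c$ is constant when it is less than $1$.
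\end{proof}

Put $M_j=(1+s)^{\lfloor j/2\rfloor}(1-s)^{\lfloor13j/2\rfloor}$. By the degree of a Laurent polynomial in $s$ we mean its largest exponent.

\begin{Lemma}\label{right}
\begin{itemize}
\item[(1)] The series $q=M_bA=\sum q_is^i$ is a Laurent polynomial of degree at most $5b$. If $b$ is odd, its degree is at most $5b-1$.
\item[(2)] If $b$ is even, then $2M_{b+1}B$ is a Laurent polynomial of degree at most $5b+5$, and its coefficient of $s^{5b+5}$ is $q_{5b-1}+6b\,q_{5b}$.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $j/2\le\beta\le13j/2$. By (\ref{vw}),
\[
(-2)^jv^{-j}w^\beta=\frac{Q}{M_j}\,\xi^j\Bigl(1+\frac{2\beta-j}{2(1+s)}\,\xi+\cdots\Bigr),
\]
where $Q=s^{-j}(1+s)^{\beta-\lceil j/2\rceil}(1-s)^{\lfloor13j/2\rfloor-\beta}$. This $Q$ is a Laurent polynomial of degree $5j$ for even $j$, and of degree $5j-1$ for odd $j$. Taking $j=b$ proves (1).

Let $b$ be even. The terms with $j=b+1$ contribute to $2M_{b+1}B$ a Laurent polynomial of degree at most $5b+4$. A term with $j=b$ contributes
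\[
Q=\pm\bigl(s^{5b}+(2\beta-7b)s^{5b-1}+\text{lower terms}\bigr)
\]
to $q$, and it contributes $(2\beta-b)(1-s)^6Q/(1+s)$ to $2M_{b+1}B$. The latter is a Laurent polynomial, since $1+s$ divides $Q$ unless $2\beta=b$. It equals $\pm(2\beta-b)s^{5b+5}$ plus lower terms, with the same sign. As $2\beta-b=(2\beta-7b)+6b$, assertion (2) follows by linearity.
\end{proof}

Let $a$ be the order of $A$ in $s$, which is also the order of $q$. By Lemmas~\ref{left} and \ref{right}~(1), either $a=5b$ is even, or $a$ is odd, $p\mid a$ and $a\in\{5b-2,5b-1\}$. If $a=5b$, then
\[
A=q_{5b}s^{5b}/M_b=q_{5b}s^{5b}(1+6bs+\cdots).
\]
Since $6b\ne0$ in $K$, we have $A_{5b+1}\ne0$, and Lemma~\ref{left}~(2) forces $p\mid5b+1$. So one of the following holds:
\begin{center}
\begin{tabular}{llll}
{[II-1]}& $b$ is odd,& $a=5b-2$,& $p\mid5b-2$;\\
{[II-2]}& $b$ is even,& $a=5b$,& $p\mid5b+1$;\\
{[II-3]}& $b$ is even,& $a=5b-1$,& $p\mid5b-1$.
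\end{tabular}
\end{center}
Each is impossible for $p=0$ and for $p=5$. From now on $p\ge7$.

In each case there is an odd $i\le5b+1$ with $p\mid i$ and $A_i\ne0$. By Lemma~\ref{left}~(3), $(r^2-1)^{b-1}$ is the derivative of a polynomial, so its coefficient of $r^{p-1}$ vanishes. Write $b=b_0+pb_1$ with $0<b_0<p$. Since $(r^2-1)^{b-1}=(r^{2p}-1)^{b_1}(r^2-1)^{b_0-1}$, this coefficient is $\pm\binom{b_0-1}{(p-1)/2}$. Therefore
\begin{equation}\label{half}
b_0<p/2.
\end{equation}

To finish, we need a few Taylor coefficients. If $(1+s)^k(1-s)^l=\sum c_ns^n$, logarithmic differentiation gives
\begin{equation}\label{rec}
(n+1)c_{n+1}=(k-l)c_n+(n-1-k-l)c_{n-1},\qquad c_0=1,\ c_{-1}=0.
\end{equation}

\vspace{2mm}

\noindent[II-1] \ Here $b=2/5$ in $K$. Lemma~\ref{left} gives $A_{5b-1}=A_{5b}=0$, and Lemma~\ref{right} gives $q_{5b}=0$. As $A_{5b-2}\ne0$, the coefficient of $s^2$ in $M_b$ vanishes. By (\ref{rec}), twice this coefficient is
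\[
36b^2-7b+1=99/25.
\]
So $p=11$ and $b_0=7$, contradicting (\ref{half}).

\vspace{3mm}

In the other two cases $b$ is even. Write $1/M_b=\sum\mu_ns^n$ and $M_{b+1}=\sum\nu_ns^n$. Then (\ref{rec}) reads
\begin{align*}
(n+1)\mu_{n+1}&=6b\,\mu_n+(n-1+7b)\mu_{n-1},\\
(n+1)\nu_{n+1}&=-(6b+6)\nu_n+(n-7-7b)\nu_{n-1}.
\end{align*}
This gives the following table. All decimals are exact elements of $\bZ[1/10]$, and row $n$ is valid in $K$ whenever $p>n$.
\[
\begin{array}{c|rr|rr}
&\multicolumn{2}{c|}{b=-1/5}&\multicolumn{2}{c}{b=1/5}\\
n&\mu_n&\nu_n&\mu_n&\nu_n\\ \hline
1&-1.2&-4.8&1.2&-7.2\\
2&0.02&9.22&1.42&22.22\\
3&0.152&-8.992&1.528&-37.968\\
4&-0.0426&4.7974&1.6654&38.3454\\
5&0.058864&&1.744336&-21.805536\\
6&&&1.8477272&4.4375832\\
7&&&1.91157472&2.91181248\\
8&&&1.995883868&-3.397208292
\end{array}
\]

\vspace{2mm}

\noindent[II-2] \ Here $b=-1/5$ in $K$, and $-b/(b+1)=1/4$. Multiplying $\phi$ by a constant, we may assume $q=s^{5b}$, so that $A_{5b+n}=\mu_n$. By Lemma~\ref{left},
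\[
2B=s^{5b}\bigl(\tfrac14\mu_1s+\mu_3s^3+\mu_5s^5+O(s^6)\bigr).
\]
Lemma~\ref{right}~(2) now gives
\[
0=\tfrac14\mu_1\nu_4+\mu_3\nu_2+\mu_5-6b=1.221084=\frac{2^2\cdot3^2\cdot107\cdot317}{10^6}.
\]
So $(p,b_0)$ is $(107,64)$ or $(317,190)$. Both contradict (\ref{half}).

\vspace{3mm}

\noindent[II-3] \ Here $b=1/5$ in $K$, and $-b/(b+1)=-1/6$. We may assume $q=s^{5b-1}(-6+\lambda s)$ with $\lambda\in K$. Then
\[
A=s^{5b-1}\sum_{n\ge0}\gamma_ns^n,\qquad \gamma_n=\lambda\mu_{n-1}-6\mu_n.
\]
Lemma~\ref{left}~(2) gives $\gamma_2=0$, so $\lambda=7.1$. Hence $\gamma_4=0.8564$ and $\gamma_6=1.2984224$. By Lemma~\ref{left} again,
\[
2B=s^{5b-1}\bigl(1+\gamma_4s^4+\gamma_6s^6+\varepsilon s^7+\gamma_8s^8+O(s^9)\bigr)
\]
for some $\varepsilon\in K$. By Lemma~\ref{right}~(2), the coefficient of $s^{5b+5}$ in $2M_{b+1}B$ is $-6+6b\lambda=2.52$. Thus
\begin{equation}\label{first}
0=\nu_6+\gamma_4\nu_2+\gamma_6-2.52=22.2452136=\frac{2^3\cdot3^3\cdot23\cdot44777}{10^7}.
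\end{equation}
In particular $p\ne7$. So the whole table is valid, and $\gamma_8=1.596877304$. The coefficients of $s^{5b+6}$ and $s^{5b+7}$ in $2M_{b+1}B$ vanish, that is,
\begin{align*}
0&=\nu_7+\gamma_4\nu_3+\gamma_6\nu_1+\varepsilon=\varepsilon-38.952624,\\
0&=\nu_8+\gamma_4\nu_4+\gamma_6\nu_2+\varepsilon\nu_1+\gamma_8=59.8896153-7.2\,\varepsilon.
\end{align*}
Eliminating $\varepsilon$, we obtain
\begin{equation}\label{second}
0=220.5692775=\frac{3^5\cdot5^2\cdot11\cdot13\cdot2539}{10^7}.
\end{equation}
The integers $23\cdot44777$ and $11\cdot13\cdot2539$ are coprime, so no $p\ge7$ satisfies both (\ref{first}) and (\ref{second}).

All three cases are excluded, and Theorem~\ref{main} is proved. \qed

\begin{Remark}
The factors $107\cdot317$ and $23\cdot44777$ also occur in Section~4 of \cite{K}, where they arise from eliminations in different coordinates. This gives an independent check on the arithmetic in [II-2] and in (\ref{first}).
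\end{Remark}

\end{document}
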